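\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{smpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pat}{\mathbf{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ser}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Freeness and classification of pattern Hopf algebras}
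\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Penaguiao attached a bialgebra of pattern counting functions to every associative combinatorial presheaf. He proved that it is free commutative for commutative presheaves and for marked permutations, and conjectured freeness in general. We prove the conjecture for all connected associative presheaves, which is exactly the range in which it holds. The generators are explicit pattern functions indexed by Lyndon elements, and over the integers they freely generate the pattern algebra as a binomial ring.

We then classify these Hopf algebras: a complete invariant is the graph that records which irreducible objects commute. This proves a second conjecture of Penaguiao, that the pattern Hopf algebra of set compositions is $QSym$.

Finally we remove associativity. A connected presheaf admits a \emph{signed product} if and only if the graded pattern algebras of all its colored versions are free. In particular the algebra of two-graphs is free, which answers a question of Cameron.
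\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A large combinatorial object is often studied by counting the small objects inside it: induced subgraphs in a graph, subwords in a word, patterns in a permutation. These counts satisfy many polynomial identities. It is natural to ask for a family of counts that determines all the others and satisfies no identity itself. In algebraic terms, one asks whether the algebra of counting functions is free commutative (we just say \emph{free}), and for a set of free generators.

For graphs the answer goes back to Whitney \cite{whitney}, and the generators are the connected graphs. For words the generators are the Lyndon words, see \cite{cfl,radford,reutenauer}, and Vargas \cite{vargas} used Lyndon words to treat permutations. A graded version of the question arose in the theory of permutation groups, where Cameron \cite{cameron97} and Gilbey \cite{gilbey} gave sufficient conditions for freeness.

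Penaguiao \cite{pen} placed pattern counting in the setting of presheaves, and showed that an associative way of merging objects turns the algebra of counting functions into a Hopf algebra. He proved freeness when the merging is commutative and, by a detailed study of factorizations, for marked permutations. He conjectured that freeness always holds \cite[Section 2.3]{pen}; the conjecture is recalled in \cite{penvar}. He also conjectured that set compositions give the Hopf algebra $QSym$ of quasisymmetric functions \cite[Section 4.4]{pen}.

In this paper we prove both conjectures, as consequences of structure theorems that hold over the integers, and we find the exact condition that can replace associativity. The rest of this section states the results.

\subsection{Pattern Hopf algebras}

We recall the construction of \cite{pen}. A \emph{presheaf} $h$ is a contravariant functor from finite sets with injections to finite sets. So an object $x\in h[X]$, of \emph{size} $|x|=|X|$, can be relabeled, and has restrictions $x|_S$ for $S\subseteq X$. We write $\cG(h)$ for the set of objects up to relabeling, and $x\sim a$ if $x$ represents the class $a$. The presheaf is \emph{connected} if $h[\emptyset]$ has exactly one element, denoted $1$.

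The \emph{pattern function} of $a\in\cG(h)$ is the function on $\cG(h)$ given by
\[
\pat_a(x)=\bigl|\{S\subseteq X : x|_S\sim a\}\bigr|,\qquad x\in h[X].
\]
These functions are linearly independent, and
\begin{equation}\label{eq:product}
\pat_{a_1}\cdots\pat_{a_k}=\sum_{b\in\cG(h)}\binom{b}{a_1,\dots,a_k}\pat_b .
\end{equation}
Here, for $x\in h[X]$ representing $b$, the coefficient counts the \emph{covers} $(B_1,\dots,B_k)$ with $\bigcup B_i=X$ and $x|_{B_i}\sim a_i$. Hence their integer span is a ring $\cA_\ZZ(h)$. For a commutative ring $R$ we put $\cA_R(h)=\cA_\ZZ(h)\otimes R$. The \emph{pattern algebra} is $\cA(h)=\cA_\QQ(h)$. These algebras are filtered by $\cA_R^{\le n}(h)=\spn_R\{\pat_a:|a|\le n\}$.

An \emph{associative presheaf} carries products $h[I]\times h[J]\to h[I\sqcup J]$, written $\ast$, which are associative, have a unit $1\in h[\emptyset]$, commute with relabelings, and satisfy
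\begin{equation}\label{eq:natural}
(x\ast y)|_S=x|_{S\cap I}\ast y|_{S\cap J}.
\end{equation}
Then $\cG(h)$ is a monoid, and $\Delta\pat_a=\sum_{bc=a}\pat_b\otimes\pat_c$ makes $\cA_R(h)$ a bialgebra in which
\begin{equation}\label{eq:coproduct}
(\Delta\pat_a)(x,y)=\pat_a(xy).
\end{equation}
If $h$ is connected this is a Hopf algebra. In that case an object other than $1$ is \emph{irreducible} if it is not a product of two objects of positive size, and $\cI(h)\subseteq\cG(h)$ denotes the set of irreducible classes.

\subsection{Associative presheaves}

Let $h$ be connected and associative, and fix any total order on $\cI(h)$. A \emph{word of} $a\in\cG(h)$ is a word on the alphabet $\cI(h)$ whose product is $a$. The lexicographically largest word of $a$ is its \emph{standard word} $w(a)$. We call $a$ a \emph{Lyndon element} if $w(a)$ is a Lyndon word, and we write $\cL(h)$ for the set of Lyndon elements.

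\begin{thm}[Freeness]\label{thm:free}
Let $h$ be a connected associative presheaf. For every $n$, the functions
\[
\prod_{\ell\in\cL(h)}\binom{\pat_\ell}{m_\ell},\qquad m_\ell\ge0,\quad \sum_\ell m_\ell|\ell|\le n,
\]
form a $\ZZ$-basis of $\cA_\ZZ^{\le n}(h)$. In particular, over any field of characteristic zero the pattern algebra is freely generated by $\{\pat_\ell:\ell\in\cL(h)\}$.
\end{thm}

If $h$ is commutative, standard words are weakly decreasing, so $\cL(h)=\cI(h)$ and we recover the theorem of \cite{pen} on commutative presheaves. For marked permutations we obtain generators from every order on the irreducibles, while \cite{pen} relies on a particular one. The integral statement also determines the algebra in positive characteristic, and shows that the numbers $\pat_\ell(x)$ satisfy no congruences (Section~\ref{sec:congruences}). If $h$ is not connected then $\cA(h)$ is never free, but it is free over its part of size zero whenever it is a Hopf algebra (Proposition~\ref{prop:disconnected}).

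We point out that the mere existence of free generators over $\QQ$ can also be deduced from the classical Hopf--Leray theorem \cite{mm}, applied to the associated graded Hopf algebra. That argument does not identify the generators and does not give the statement over $\ZZ$.

Our second result describes the whole Hopf algebra. The \emph{commutation graph} $\Gamma(h)$ has vertex set $\cI(h)$, and two distinct vertices $s,t$ are adjacent if $st=ts$. Every graph $\Gamma$ has a partially commutative shuffle Hopf algebra $\Sh(\Gamma)$ and infiltration Hopf algebra $\Inf(\Gamma)$, defined in Section~\ref{sec:words}.

\begin{thm}[Classification]\label{thm:class}
Let $h,h'$ be connected associative presheaves and let $k$ be any field.
\begin{enumerate}
\item[(a)] There are isomorphisms of filtered Hopf algebras
\[
\cA_\ZZ(h)\cong\Inf(\Gamma(h)),\qquad \cA(h)\cong\Sh(\Gamma(h))\otimes\QQ .
\]
\item[(b)] The following are equivalent: $\Gamma(h)\cong\Gamma(h')$ as graphs; $\cA_\ZZ(h)\cong\cA_\ZZ(h')$ as Hopf algebras; $\cA_k(h)\cong\cA_k(h')$ as coalgebras. They remain equivalent if the first isomorphism is required to preserve sizes and the other two to preserve the filtrations.
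\end{enumerate}
\end{thm}

\begin{cor}\label{cor:qsym}
Over $\QQ$, the pattern Hopf algebra of set compositions is isomorphic to $QSym$ as a filtered Hopf algebra.
\end{cor}

\subsection{Non-associative presheaves}

The algebra $\cA(h)$ is defined without reference to $\ast$, so one may ask how much of the product is needed for freeness. It turns out that the product need not be associative, and that its value may be a linear combination of objects.

\begin{defin}[Signed products]\label{def:signed}
Let $h$ be a connected presheaf and $R$ a subring of $\QQ$. A \emph{signed product over $R$} assigns to $x\in h[I]$ and $y\in h[J]$, with $I,J$ disjoint, a formal $R$-linear combination $x\diamond y$ of elements of $h[I\sqcup J]$. It must commute with relabelings, satisfy $x\diamond1=1\diamond x=x$, and satisfy
\begin{equation}\label{eq:signed}
\rho_{S,T}(x\diamond y)=(x|_{S\cap I}\diamond y|_{S\cap J})\otimes(x|_{T\cap I}\diamond y|_{T\cap J})
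\end{equation}
whenever $S\sqcup T=I\sqcup J$. Here $\rho_{S,T}$ is the linear extension of $z\mapsto z|_S\otimes z|_T$.
\end{defin}

Equation \eqref{eq:signed} is the compatibility axiom for bimonoids in vector species \cite{am10}. Every unital product that commutes with relabelings and satisfies \eqref{eq:natural} is a signed product over $\ZZ$. A non-associative example is given by rooted binary trees with labeled leaves, where restriction takes induced subtrees and two trees are merged under a new root.

We call $\cA(h)$ \emph{strictly free} if its associated graded algebra is free on homogeneous generators. This implies that $\cA(h)$ is free. For a finite set $C$ of colors, let $h^C$ be the presheaf $I\mapsto h[I]\times C^I$.

\begin{thm}[Freeness criterion]\label{thm:criterion}
Let $h$ be a connected presheaf.
\begin{enumerate}
\item[(a)] If $h$ has a signed product over $R\subseteq\QQ$, there are integers $d_i\geq1$ and functions $f_i\in\cA_R^{\le d_i}(h)$ such that, for every $n$, the products $\prod_i\binom{f_i}{m_i}$ with $\sum m_id_i\le n$ form an $R$-basis of $\cA_R^{\le n}(h)$.
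\item[(b)] The algebra $\cA(h^C)$ is strictly free for every finite set $C$ if and only if $h$ has a signed product over $\QQ$.
\end{enumerate}
\end{thm}

The colors cannot be omitted from (b), see Example~\ref{ex:twoblocks}. Two-graphs have no product in the ordinary sense, but they have a signed one. Cameron \cite{cameron97} asked whether their graded algebra is free; the question is also recorded as open in \cite{tarzi}. We answer it, with explicit generators, in Section~\ref{sec:twographs}.

\section{Notation and preliminaries}

\subsection{Integer valued pattern functions}

Note that $\pat_a(a)=1$, and that $\pat_b(a)=0$ if $b\ne a$ and $|b|\ge|a|$.

\begin{lm}\label{lm:values}
Let $R$ be a subring of $\QQ$. A function $f\in\cA(h)$ lies in $\cA_R(h)$ if and only if all its values lie in $R$. Consequently $\cA_R(h)$ is closed under $f\mapsto\binom fm$.
\end{lm}

\begin{proof}
Elements of $\cA_R(h)$ have values in $R$. If $f=\sum c_b\pat_b\notin\cA_R(h)$, take $a$ of least size with $c_a\notin R$. Then $f(a)=c_a+\sum_{|b|<|a|}c_b\pat_b(a)\notin R$. For the last claim, $R$ is an intersection of localizations $\ZZ_{(p)}$ inside $\QQ$, and each of these is closed under binomial coefficients by $p$-adic continuity.
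\end{proof}

\subsection{Preliminaries on words}\label{sec:words}

Words on a totally ordered alphabet are compared lexicographically. A nonempty word is \emph{Lyndon} if it is smaller than all its nonempty proper suffixes. In particular, none of its letters is smaller than its first letter. We use two classical facts.

\begin{thm}[{\cite{cfl,radford}, see also \cite[Theorem 6.1]{reutenauer}}]\label{thm:lyndon}
Every word $w$ is uniquely a concatenation $u_1\cdots u_k$ of Lyndon words $u_1\ge\dots\ge u_k$, its \emph{Lyndon factors}. Every shuffle of $u_1,\dots,u_k$ is at most $w$, and $w$ itself is obtained in exactly $\prod_u m_u!$ ways, where $m_u$ is the multiplicity of $u$ among the $u_i$.
\end{thm}

For a simple graph $\Gamma$, let $M(\Gamma)$ be the free partially commutative monoid \cite{cf}. It is generated by the vertices, with a relation $st=ts$ for each edge. The formulas
\[
\delta_{\rm sh}(s)=s\otimes1+1\otimes s,\qquad
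\delta_{\rm inf}(s)=s\otimes1+1\otimes s+s\otimes s
\]
on vertices define ring morphisms $\ZZ M(\Gamma)\to\ZZ M(\Gamma)^{\otimes2}$. The Hopf algebras $\Sh(\Gamma)$ and $\Inf(\Gamma)$ both have $\ZZ$-basis $M(\Gamma)$ and coproduct $a\mapsto\sum_{bc=a}b\otimes c$. Their products are the transposes of $\delta_{\rm sh}$ and $\delta_{\rm inf}$, respectively. For a graph without edges these are the usual shuffle and infiltration products of words; see \cite{schmitt,bhs} for the partially commutative setting. If the vertices have sizes, we filter both Hopf algebras by total size.

\subsection{Strategy of the proofs}

For Theorem~\ref{thm:free} we follow the triangularity method of \cite{vargas,pen}, and we compare objects as in \cite{pen}: by size, then by number of irreducible factors, then lexicographically. What was missing in general was a description of the relations among irreducibles. We show that $\cG(h)$ is always a free partially commutative monoid, so that Lalonde's theory of Lyndon heaps \cite{lalonde93,lalonde95} supplies the required factorization. Computing the diagonal coefficients exactly gives the result over $\ZZ$.

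For Theorem~\ref{thm:class} we pass to the dual of $\cA_\ZZ(h)$, and deform each irreducible into a group-like series without disturbing the commutation relations. For Theorem~\ref{thm:criterion} there is no factorization to work with, and we use an argument of Hopf--Leray type.

\section{Freeness of associative presheaves}

Until Section~\ref{sec:disconnected}, $h$ is a connected associative presheaf. We first describe the monoid $\cG(h)$. We then deduce Theorem~\ref{thm:free} from two lemmas, whose proofs are postponed to Section~\ref{sec:lemmas}.

\subsection{Relations among irreducible objects}

By induction on size, every $x\in h[X]$ has a factorization $x=x_1\ast\dots\ast x_j$ into irreducibles, say with $x_i\in h[C_i]$. By \eqref{eq:natural} and connectedness, $x_i=x|_{C_i}$. The next lemma is from \cite[Section 4.1]{pen}.

\begin{lm}\label{lm:blocks}
If $x|_B$ is irreducible, then $B$ is contained in some $C_i$. The partition $\{C_1,\dots,C_j\}$ does not depend on the factorization.
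\end{lm}

\begin{proof}
We have $x|_B=x|_{B\cap C_1}\ast\dots\ast x|_{B\cap C_j}$, so only one intersection is nonempty. It follows that the partitions given by two factorizations refine each other.
\end{proof}

We call the $C_i$ the \emph{blocks} of $x$. If $x\sim a$, we write $j(a)$ for their number. After relabeling, every word of $a$ comes from a factorization of this same $x$. The following proposition answers the problem, posed in \cite[Section 4.1]{pen}, of describing all the words of an element.

\begin{prop}\label{prop:trace}
The natural map $M(\Gamma(h))\to\cG(h)$ is an isomorphism of monoids.
\end{prop}

\begin{proof}
It is surjective because factorizations exist. Two factorizations of $x$ are two orderings of the same blocks. Suppose that $C$ precedes $D$ in the first and follows it in the second. Restricting both to $C\cup D$ gives
\[
x|_C\ast x|_D=x|_{C\cup D}=x|_D\ast x|_C,
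\]
so the classes of $x|_C$ and $x|_D$ are equal or adjacent. One linear order can be turned into another by successively exchanging consecutive elements on which the two orders disagree. Hence the two words are equal in $M(\Gamma(h))$.
\end{proof}

\subsection{Lyndon factorization and proof of freeness}

Call a word \emph{standard} if it is $w(a)$ for some $a$. In view of Proposition~\ref{prop:trace}, the next lemma belongs to Lalonde's theory \cite{lalonde93,lalonde95}. We prove it for completeness.

\begin{lm}[Standard word lemma]\label{lm:standard}
A word is standard if and only if all its Lyndon factors are standard.
\end{lm}

Order $\cL(h)$ by comparing standard words. By Lemma~\ref{lm:standard} and Theorem~\ref{thm:lyndon},
\begin{equation}\label{eq:bijection}
(\ell_1\ge\dots\ge\ell_k)\longmapsto a=\ell_1\cdots\ell_k
\end{equation}
is a bijection from finite multisets of Lyndon elements to $\cG(h)$, and $w(a)=w(\ell_1)\cdots w(\ell_k)$.

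Define a total order on $\cG(h)$ by letting $b\prec a$ if the triple $(|b|,j(b),w(b))$ is lexicographically smaller than $(|a|,j(a),w(a))$.

\begin{lm}[Leading term lemma]\label{lm:leading}
Let $a=\ell_1\cdots\ell_k$ as in \eqref{eq:bijection}, and let $m_\ell$ be the multiplicity of $\ell$ among the factors. Then
\[
\pat_{\ell_1}\cdots\pat_{\ell_k}\in\Bigl(\prod_\ell m_\ell!\Bigr)\pat_a+\spn_\ZZ\{\pat_b:b\prec a\}.
\]
\end{lm}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
With the notation of Lemma~\ref{lm:leading}, put $q_a=\prod_\ell\binom{\pat_\ell}{m_\ell}$. By \eqref{eq:bijection}, the functions in the theorem are the $q_a$ with $|a|\le n$. The function $q_a$ differs from $\prod_\ell\pat_\ell^{m_\ell}/m_\ell!$ by terms of size less than $|a|$. So Lemma~\ref{lm:leading} gives
\[
q_a=\pat_a+\sum_{b\prec a}c_{a,b}\,\pat_b
\]
with rational $c_{a,b}$. Since $q_a$ has integer values, the $c_{a,b}$ are integers by Lemma~\ref{lm:values}. Thus the $q_a$ with $|a|\le n$ are obtained from the $\pat_a$ with $|a|\le n$ by a finite unitriangular integer matrix.

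In characteristic zero, the products $\prod\binom{z_\ell}{m_\ell}$ form a basis of the polynomial ring in variables $z_\ell$. Hence $z_\ell\mapsto\pat_\ell$ is an isomorphism.
\end{proof}

\begin{smpl}[Permutations]
Take permutations with the direct sum, and an order in which $1<21$. Then $132=1\oplus21$ is a Lyndon element, while $213=21\oplus1$ and $12=1\oplus1$ are not. We have
\begin{align*}
q_{12}&=\tbinom{\pat_1}{2}=\pat_{12}+\pat_{21},\\
q_{213}&=\pat_{21}\pat_1=\pat_{213}+\pat_{132}+2\pat_{231}+2\pat_{312}+3\pat_{321}+2\pat_{21}.
\end{align*}
In this example only, $1$ denotes the permutation of size one.
\end{smpl}

\subsection{Proofs of the two lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lm:standard}]
A consecutive subword of a standard word is standard, since otherwise we could replace it with a larger word of the same length and product.

Conversely, let $w$ be a word that is not standard, and let $w'>w$ have the same product. We first find an obstruction as in \cite{ak}. Write $w=vsw_1$ and $w'=vtw_1'$ with letters $s<t$. Both words have the same letters, so $w_1=utw_2$, where $u$ does not contain $t$.

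Every letter $r$ of $su$ is adjacent to $t$. Otherwise, by Proposition~\ref{prop:trace}, erasing all letters other than $r$ and $t$ would turn $w$ and $w'$ into the same word. But after the part coming from $v$, the first word continues with $r$ and the second with $t$.

Replace $s$ with the last letter of $su$ that is smaller than $t$, and shorten $u$ accordingly. Now $w$ contains the consecutive subword $sut$, the letter $t$ is adjacent to all letters of $su$, and all letters of $ut$ are larger than $s$.

Let $u_i$ be the Lyndon factor of $w$ containing this $s$. If there is a next factor $u_{i+1}$, its first letter is at most the first letter of $u_i$, which is at most $s$. So $u_{i+1}$ does not begin inside $ut$, and $sut$ lies within $u_i$. Replacing $sut$ with $tsu$ shows that $u_i$ is not standard.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:leading}]
Let $x\in h[X]$ represent $b$, and fix a factorization of $x$ with word $w(b)$. Let $(B_1,\dots,B_k)$ be a cover of $X$ with $x|_{B_i}\sim\ell_i$, as in \eqref{eq:product}. We show that $b\preceq a$.

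We have $|b|\le\sum|B_i|=|a|$. Assume equality, so that the $B_i$ are disjoint. The blocks of the objects $x|_{B_i}$ then form a partition of $X$ into $j(a)$ parts. By Lemma~\ref{lm:blocks} it refines the partition into blocks of $x$, so $j(b)\le j(a)$. Assume equality again. Then each $B_i$ is a union of blocks of $x$.

Let $u_i$ be the subword of $w(b)$ read at the positions of the blocks contained in $B_i$. Restricting the fixed factorization to $B_i$ shows that $u_i$ is a word of $\ell_i$, so $u_i\le w(\ell_i)$. Let $v$ be obtained from $w(b)$ by overwriting each $u_i$ with $w(\ell_i)$, in the same positions. If $v\neq w(b)$, the first position where they differ is the first position where some $u_i$ differs from $w(\ell_i)$. Hence $w(b)\le v$. Since $v$ is a shuffle of the $w(\ell_i)$, Theorem~\ref{thm:lyndon} gives
\[
w(b)\le v\le w(\ell_1)\cdots w(\ell_k)=w(a).
\]
Thus $b\preceq a$.

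If $b=a$, all these inequalities are equalities, so $u_i=w(\ell_i)$ for every $i$. Each cover therefore exhibits $w(a)$ as a shuffle of $w(\ell_1),\dots,w(\ell_k)$. Conversely, each such shuffle comes from exactly one cover, obtained by taking unions of blocks. By Theorem~\ref{thm:lyndon} there are $\prod m_\ell!$ covers.
\end{proof}

\subsection{Positive characteristic and congruences}\label{sec:congruences}

\begin{cor}\label{cor:charp}
If $k$ is a field of characteristic $p>0$, then $z_{\ell,i}\mapsto\binom{\pat_\ell}{p^i}$ defines an isomorphism
\[
k[z_{\ell,i}:\ell\in\cL(h),\,i\ge0]\big/(z_{\ell,i}^p-z_{\ell,i})\ \cong\ \cA_k(h).
\]
\end{cor}

\begin{proof}
It suffices to treat $k=\FF_p$. By Lemma~\ref{lm:values}, $\cA_{\FF_p}(h)$ is a ring of $\FF_p$-valued functions, so the relations hold. If $m$ has base $p$ digits $m_i$, Lucas' theorem gives $\binom zm\equiv\prod_i\binom{z_i}{m_i}$ modulo $p$ for integers $z\geq0$, where $z_i=\binom{z}{p^i}$. The products $\prod\binom{z_{\ell,i}}{m_{\ell,i}}$ with $0\le m_{\ell,i}<p$ form a basis of the left side, and they are sent to the basis of Theorem~\ref{thm:free}.
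\end{proof}

Let $\ZZ\ser{\cG(h)}$ be the ring of formal series $\sum_a c_a\,a$, with the product induced by that of $\cG(h)$. By \eqref{eq:coproduct}, the \emph{Magnus map}
\[
\mu:\cG(h)\to\ZZ\ser{\cG(h)},\qquad \mu(x)=\sum_a\pat_a(x)\,a,
\]
is multiplicative. The next statement should be compared with the independence of connected subgraph counts modulo a prime, proved in \cite{kk}.

\begin{cor}
Let $\ell_1,\dots,\ell_r$ be distinct Lyndon elements and $N\geq 1$. For all integers $c_1,\dots,c_r$ there is an object $x$ with $\pat_{\ell_i}(x)\equiv c_i\pmod N$ for all $i$.
\end{cor}

\begin{proof}
First let $N$ be a power of a prime $p$. By Lucas' theorem, the integer valued polynomial $P(z)=\prod_i\binom{z_i-c_i-1}{N-1}$ is nonzero modulo $p$ exactly when $z_i\equiv c_i\pmod N$ for all $i$. So its coefficients in the basis $\prod\binom{z_i}{m_i}$ are integers that are not all divisible by $p$. By Theorem~\ref{thm:free}, $P(\pat_{\ell_1},\dots,\pat_{\ell_r})\notin p\cA_\ZZ(h)$. By Lemma~\ref{lm:values}, its value at some $x$ is prime to $p$, as required.

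In general write $N=\prod N_p$ with $N_p$ a power of $p$, and take a solution $x_p$ for each $N_p$. Modulo $N_p$ and terms of size greater than $\max|\ell_i|$, the series with constant term $1$ form a finite $p$-group $U_p$. Choose $e_p>0$ congruent to $1$ modulo $|U_p|$ and to $0$ modulo the orders of the other groups. For $x=\prod_px_p^{e_p}$, the series $\mu(x)$ and $\mu(x_p)$ agree in $U_p$ for every $p$.
\end{proof}

\subsection{Disconnected presheaves}\label{sec:disconnected}

\begin{prop}\label{prop:disconnected}
Let $h$ be any associative presheaf. Then $\cA(h)$ is free if and only if $h$ is connected. It is a Hopf algebra if and only if the monoid $h[\emptyset]$ is a group, and in that case it is a polynomial algebra over $\cA^{\le0}(h)$.
\end{prop}

\begin{proof}
For $e\in h[\emptyset]$, let $h_e$ be the connected presheaf of objects $x$ with $x|_\emptyset=e$. Then $\cA(h)=\prod_e\cA(h_e)$. If there is more than one factor, there are zero divisors. With Theorem~\ref{thm:free}, this proves the first claim.

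If $\cA(h)$ is a Hopf algebra, its characters form a group. By \eqref{eq:coproduct}, evaluation embeds the finite monoid $h[\emptyset]$ in this group, so $h[\emptyset]$ is a group. Conversely, suppose that $h[\emptyset]$ is a group. Size is a coalgebra grading on $\cA(h)$, and the part of degree zero is the Hopf algebra of functions on that group. The identity is therefore convolution invertible on the coradical, and an antipode exists by \cite[Lemma 14]{takeuchi}.

In this case $x\mapsto e\ast x$ is an isomorphism of presheaves $h_1\to h_e$. So $\cA(h)\cong\cA^{\le0}(h)\otimes\cA(h_1)$ as algebras, and Theorem~\ref{thm:free} applies to $h_1$.
\end{proof}

\section{Hopf algebra structure on associative presheaves}

In this section $h$ is connected and associative, and we write $M=\cG(h)=M(\Gamma(h))$. We prove part (a) of Theorem~\ref{thm:class}, then part (b), and then turn to examples.

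\subsection{Group-like generators of the dual}

The ring $\ZZ\ser M$ is dual to the coalgebra $\cA_\ZZ(h)$, where $\pat_a$ extracts the coefficient of $a$. It is complete for the topology defined by size. The transpose of the product \eqref{eq:product} is
\[
\delta_h:\ZZ\ser M\to\ZZ\ser{M\times M},\qquad
\delta_h(x)=\sum_{S\cup T=X}x|_S\otimes x|_T\quad (x\in h[X]),
\]
where objects stand for their classes. It is a continuous ring morphism by \eqref{eq:natural}. A series $g$ with constant term $1$ is \emph{group-like} if $\delta_h(g)=g\otimes g$. Such series form a group, which contains all the series $\mu(x)=\sum_{S\subseteq X}x|_S$.

The series $\mu(s)$ has $s$ as its term of largest size. We need a group-like series in which $s$ has the smallest positive size. The construction below is the usual one for producing Brunnian words, that is, words killed by each of several commuting projections.

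\begin{lm}\label{lm:grouplike}
Let $x\in h[X]$ represent $s\in\cI(h)$. The group generated by the $\mu(x|_J)$, $J\subseteq X$, contains a series
\[
g_s=1+s+(\text{reducible terms of size }|s|)+(\text{terms of larger size}).
\]
\end{lm}

\begin{proof}
Assume $X=\{1,\dots,n\}$. Consider integer power series in noncommuting variables $Y_K$, for $\emptyset\ne K\subseteq X$, and put $Z_J=1+\sum_{\emptyset\ne K\subseteq J}Y_K$. Let $d_i$ be the ring endomorphism that sets $Y_K=0$ whenever $i\in K$. The $d_i$ are commuting idempotents, and $d_iZ_J=Z_{J\setminus\{i\}}$. Define
\[
G_0=Z_X,\qquad G_i=G_{i-1}\,(d_iG_{i-1})^{-1}\quad(1\le i\le n).
\]
By induction, $G_i$ lies in the group generated by the $Z_J$, and $d_jG_i=1$ for $j\le i$. So every nonconstant monomial $Y_{K_1}\cdots Y_{K_r}$ of $G_n$ has $K_1\cup\dots\cup K_r=X$. The monomial $Y_X$ has coefficient $1$ in every $G_i$, because this variable does not occur in $d_iG_{i-1}$.

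Let $g_s$ be the image of $G_n$ when each $Y_K$ is replaced with the class of $x|_K$. This substitution sends $Z_J$ to $\mu(x|_J)$ and $Y_X$ to $s$. Every other nonconstant monomial of $G_n$ has $r\ge2$, and is sent to a reducible element of size at least $n$.
\end{proof}

\begin{lm}\label{lm:commute}
If $s$ and $t$ are adjacent in $\Gamma(h)$, then $g_sg_t=g_tg_s$.
\end{lm}

\begin{proof}
Take representatives $x\in h[I]$ and $y\in h[J]$ on disjoint sets. The object $x\ast y$ has a factorization with word $ts$. Its blocks are $I$ and $J$ by Lemma~\ref{lm:blocks}. Since $s\ne t$, this factorization must be $y\ast x$. Restricting the equality $x\ast y=y\ast x$, we see that every restriction of $x$ commutes with every restriction of $y$. So do their images under $\mu$, and the groups these generate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(a)]
By Proposition~\ref{prop:trace} and Lemma~\ref{lm:commute}, the assignment $s\mapsto g_s-1$ extends to a continuous ring endomorphism $\theta$ of $\ZZ\ser M$. By Lemma~\ref{lm:grouplike}, each term $b$ of $\theta(a)-a$ has either $|b|>|a|$, or $|b|=|a|$ and $j(b)>j(a)$. Thus $\theta$ is unitriangular modulo terms of size greater than $n$, for every $n$. Its transpose
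\[
\Theta:\cA_\ZZ(h)\to\Inf(\Gamma(h)),\qquad \Theta(\pat_b)=\sum_{|a|\le|b|}\langle\pat_b,\theta(a)\rangle\,a,
\]
is therefore bijective on each step of the filtration.

Since $\theta$ is a ring morphism, $\Theta$ is a coalgebra morphism. Since $g_s$ is group-like and $\delta_{\rm inf}(1+s)=(1+s)\otimes(1+s)$, the ring morphisms $\delta_h\circ\theta$ and $(\theta\otimes\theta)\circ\delta_{\rm inf}$ agree on each $s$, and hence on $M$. So $\Theta$ preserves products, and it clearly preserves the unit. A bialgebra isomorphism between Hopf algebras preserves antipodes.

Over $\QQ$, repeat the argument with $s\mapsto\log g_s$. These series commute when the $g_s$ do. They agree with $g_s-1$ in sizes up to $|s|$, and $\delta_h(\log g_s)=\log g_s\otimes1+1\otimes\log g_s$. The transpose is now an isomorphism onto $\Sh(\Gamma(h))\otimes\QQ$.
\end{proof}

\subsection{Recovering the commutation graph}

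A finite graph is determined by its partially commutative algebra \cite{kmnr} and by its partially commutative group \cite{droms}. Commutation graphs are usually infinite and their vertices have sizes, so we need the following variant.

\begin{lm}\label{lm:graph}
Let $H$ be a simple graph. Let $P$ be the $k$-vector space with the vertices as a basis, and let $W\subseteq\Lambda^2P$ be spanned by the $s\wedge t$ for edges $\{s,t\}$. The pair $(P,W)$ determines $H$ up to isomorphism. If the vertices have sizes, then $(P,W)$ and the size filtration of $P$ determine $H$ with its sizes.
\end{lm}

\begin{proof}
Write $N(s)$ for the set of neighbors of $s$, and $s\trianglelefteq t$ if $N(s)\setminus\{t\}\subseteq N(t)$. This relation is reflexive. To see that it is transitive, let $s\trianglelefteq t\trianglelefteq u$ be distinct and let $r\in N(s)\setminus\{u\}$. If $r\ne t$, then $r\in N(t)$ and so $r\in N(u)$. If $r=t$, then $s\in N(t)$ gives $s\in N(u)$, and $u\in N(s)$ gives $u\in N(t)$, so again $r\in N(u)$.

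Let $\mathfrak g$ be the set of linear maps $\phi:P\to P$ such that $u\wedge v\mapsto\phi u\wedge v+u\wedge\phi v$ preserves $W$. If $s\trianglelefteq t$, the map sending $s$ to $t$ and all other vertices to $0$ lies in $\mathfrak g$. This includes the coordinate projections. Conversely, suppose that $\phi\in\mathfrak g$ and that a vertex $t\ne s$ has a coefficient $c\neq0$ in $\phi s$. For $r\in N(s)\setminus\{t\}$, the coefficient of $t\wedge r$ in $\phi s\wedge r+s\wedge\phi r$ is $c$, so $r\in N(t)$. Thus $s\trianglelefteq t$.

It follows that the $\mathfrak g$-stable subspaces of $P$ are exactly the spans of upward closed sets of vertices. For such a subspace $U$, let $U^-$ be the sum of its proper stable subspaces. Put $U_s=\spn\{t:s\trianglelefteq t\}$. Then $U^-$ is spanned by the vertices $s\in U$ with $U_s\ne U$. So the number of vertices with $U_s=U$ is $\dim U/U^-$, and the number of these with size at most $n$ is
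\[
\dim\,(U\cap P^{\le n})/(U^-\cap P^{\le n}).
\]

We claim that distinct vertices $s,t$ are adjacent if and only if $U_s\wedge U_t\subseteq W$. The condition is clearly sufficient. Now let $s,t$ be adjacent, and take $s\trianglelefteq s'$ and $t\trianglelefteq t'$ with $s'\ne t'$. If $s'\ne t$, then $s'$ is adjacent to $t$, and hence to $t'$. The case $t'\ne s$ is symmetric. In the remaining case $\{s',t'\}=\{s,t\}$. This proves the claim.

Finally, let $\psi$ be an isomorphism from $(P,W)$ to the pair of another graph $H'$. It matches the stable subspaces. By the counts above, there is a bijection $\sigma$ of vertex sets with $U_{\sigma(s)}=\psi(U_s)$, which can be chosen to preserve sizes if $\psi$ preserves the filtration. By the claim, $\sigma$ is a graph isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(b)]
The first condition implies the second by part (a), and the second implies the third by extension of scalars. It remains to recover $\Gamma(h)$ from the coalgebra $\cA_k(h)$.

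This coalgebra is graded and connected, so $\pat_1$ is its only group-like element. The reduced coproduct $\bar\Delta f=\Delta f-f\otimes\pat_1-\pat_1\otimes f$ on the kernel of the counit is therefore intrinsic. It is given by
\[
\bar\Delta\Bigl(\sum_{a\ne1}c_a\pat_a\Bigr)=\sum_{b,b'\ne1}c_{bb'}\,\pat_b\otimes\pat_{b'}.
\]
Its kernel $P$ has basis $\{\pat_s:s\in\cI(h)\}$. The right side lies in $P\otimes P$ exactly when $c_a=0$ for all $a$ with $j(a)\ge3$. So $\operatorname{im}\bar\Delta\cap(P\otimes P)$ is spanned by the $\bar\Delta\pat_{st}$ with $s,t\in\cI(h)$.

Now $\bar\Delta\pat_{st}$ is $\pat_s\otimes\pat_t+\pat_t\otimes\pat_s$ if $s,t$ are adjacent, and $\pat_s\otimes\pat_t$ otherwise. The image $W$ of $\operatorname{im}\bar\Delta\cap(P\otimes P)$ in $\Lambda^2P$ is thus spanned by the $\pat_s\wedge\pat_t$ for distinct nonadjacent $s,t$. Apply Lemma~\ref{lm:graph} to the complement of $\Gamma(h)$.
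\end{proof}

\subsection{Set compositions and permutations}

In the presheaf $\mathtt{SComp}$, the objects on $I$ are the ordered partitions of $I$. Restriction intersects the parts with a subset and discards the empty ones, and the product is concatenation.

\begin{proof}[Proof of Corollary~\ref{cor:qsym}]
The monoid $\cG(\mathtt{SComp})$ consists of integer compositions under concatenation. So the commutation graph has one vertex of each positive size and no edges. By Theorem~\ref{thm:class}(a), $\cA(\mathtt{SComp})$ is the shuffle Hopf algebra on one letter of each positive degree. Over $\QQ$, the latter is isomorphic to $QSym$ as a graded Hopf algebra, by Hoffman's isomorphism between shuffle and quasi-shuffle Hopf algebras \cite{hoffman}.
\end{proof}

\begin{rem}
The corollary fails over a field of characteristic $p$, and hence over $\ZZ$. Indeed, by Corollary~\ref{cor:charp} the pattern algebra is then generated by solutions of $f^p=f$, while in a connected graded algebra all such solutions are constant.
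\end{rem}

\begin{smpl}
Permutations form a free monoid under direct sum, so their commutation graph is also countably infinite with no edges. Hence the pattern Hopf algebras of permutations and of set compositions are isomorphic over $\ZZ$, although no isomorphism preserves the filtrations. In the notation of \cite{pen}, the irreducible marked permutations $\bar12$ and $1\bar2$ commute. So marked permutations give a different coalgebra over every field.
\end{smpl}

\section{Freeness of non-associative presheaves}

In this section $h$ is any connected presheaf and $R$ is a subring of $\QQ$. We prove the two parts of Theorem~\ref{thm:criterion} in turn, and then treat two-graphs.

\subsection{The graded pattern algebra}

Let $\cD_R=\cD_R(h)$ be the associated graded algebra of $\cA_R(h)$. We identify the leading form of $\pat_a$ with the indicator function of $a$. Then $\cD_R$ consists of the finitely supported functions $\cG(h)\to R$, and by \eqref{eq:product} its product is
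\begin{equation}\label{eq:age}
(fg)(z)=\sum_{S\sqcup T=X}f(z|_S)\,g(z|_T),\qquad z\in h[X].
\end{equation}
For a class of relational structures this is Cameron's algebra of an age \cite{cameron97}. If $f\in\cD_R$ is homogeneous of positive degree, then $f^m/m!\in\cD_R$, since its values are sums over unordered partitions into $m$ parts.

Suppose that $h$ has a signed product over $R$. View $\cD_R\otimes\cD_R$ as a space of functions of two objects, and define
\[
\nabla:\cD_R\to\cD_R\otimes\cD_R,\qquad(\nabla f)(x,y)=f(x\diamond y),
\]
where $f$ is extended linearly. The map $\nabla$ preserves degrees. It is an algebra morphism by \eqref{eq:signed} and \eqref{eq:age}. By the unit axiom, if $f$ has positive degree then
\begin{equation}\label{eq:counit}
\nabla f=f\otimes1+1\otimes f+(\text{terms of positive degree in both factors}).
\end{equation}

The following proof adapts the Hopf--Leray argument for algebras with divided powers, as in \cite{andre,sjodin}. It does not use coassociativity.

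\begin{proof}[Proof of Theorem~\ref{thm:criterion}(a)]
We construct homogeneous elements $e_i\in\cD_R$ of positive degrees $d_i$ whose divided monomials $\prod e_i^{m_i}/m_i!$ form an $R$-basis of $\cD_R$. This suffices. Indeed, if $f_i\in\cA_R^{\le d_i}(h)$ has leading form $e_i$, then $\prod\binom{f_i}{m_i}$ lies in $\cA_R(h)$ by Lemma~\ref{lm:values}, and its leading form is the corresponding divided monomial.

Let $n\ge1$. Suppose that $e_1,\dots,e_r$ have degrees less than $n$, and that their divided monomials form a basis in every degree less than $n$. Let $E\subseteq\QQ[t_1,\dots,t_r]$ be the $R$-algebra with basis $t^{[m]}=\prod t_i^{m_i}/m_i!$, graded by $\deg t_i=d_i$. We call $\sum m_i$ the \emph{length} of $t^{[m]}$. The morphism $\pi:E\to\cD_R$ with $\pi(t_i)=e_i$ is bijective in degrees less than $n$.

Define $\nabla't_i=(\pi\otimes\pi)^{-1}\nabla e_i\in E\otimes E$, and extend $\nabla'$ to a morphism of $\QQ$-algebras. The free divided power algebra $E\otimes E$ contains $u^m/m!$ for each of its elements $u$ without constant term. Hence $\nabla'E\subseteq E\otimes E$. By construction $(\pi\otimes\pi)\nabla'=\nabla\pi$. By \eqref{eq:counit}, $\nabla't_i$ is $t_i\otimes1+1\otimes t_i$ plus terms of total length at least two. Therefore
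\begin{equation}\label{eq:length}
\nabla't^{[m]}=\sum_{m'+m''=m}t^{[m']}\otimes t^{[m'']}+(\text{terms of greater total length}).
\end{equation}

Let $\kappa$ be $\QQ$, or $R/pR$ for a prime $p$ that is not invertible in $R$. We claim that $\pi\otimes\kappa$ is injective in degree $n$. Suppose that $z\ne0$ of degree $n$ is in its kernel. For $0<i<n$, the map $\pi\otimes\pi$ is bijective in bidegree $(i,n-i)$, so $\nabla'z$ vanishes in that bidegree.

Choose a monomial $t^{[m]}$ of least length occurring in $z$. No variable has degree $n$, so we can write $m=m'+m''$ with both summands nonzero. By \eqref{eq:length}, the coefficient of $t^{[m']}\otimes t^{[m'']}$ in $\nabla'z$ equals that of $t^{[m]}$ in $z$, which is nonzero. This contradiction proves the claim.

In degree $n$, the map $\pi$ is thus an injection of finitely generated free $R$-modules with torsion-free cokernel. Since $R$ is a principal ideal domain, its image has a free complement. We adjoin a basis of this complement to the list of the $e_i$, which completes the induction.
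\end{proof}

\subsection{Colorings and the converse}

The idea is that colors allow $\cD_\QQ$ to see labeled objects. Freeness then gives a decomposition like the one in the Leray--Samelson theorem for species, see \cite{am20}, from which a product can be read off.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(b)]
A signed product on $h$ gives one on $h^C$, by letting all points keep their colors. By part (a), every $\cA(h^C)$ is then strictly free.

Conversely, suppose that every $\cD_\QQ(h^C)$ is free on homogeneous generators. Let $F[X]$ be the space of all functions $h[X]\to\QQ$. For $f\in F[S]$ and $g\in F[T]$ with $S,T$ disjoint, define $fg\in F[S\sqcup T]$ by $(fg)(z)=f(z|_S)g(z|_T)$. For $X\ne\emptyset$, choose a complement $V[X]$ in $F[X]$ to the span of the products with $S\sqcup T=X$ and $S,T\ne\emptyset$. By Maschke's theorem we can do so compatibly with relabelings. We claim that multiplication
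\begin{equation}\label{eq:decomposition}
\bigoplus_{\lambda}\ \bigotimes_{B\in\lambda}V[B]\longrightarrow F[X]
\end{equation}
is bijective, where $\lambda$ runs over the set partitions of $X$.

Surjectivity follows by induction on $|X|$. For injectivity take $C=X$. The algebra $\cD=\cD_\QQ(h^X)$ is multigraded by the number of points of each color. For $S\subseteq X$, the component in which each color of $S$ occurs once, and no other color occurs, is $F[S]$. For disjoint $S$ and $T$, the product \eqref{eq:age} of these components is the one just defined. Hence bases of the spaces $V[B]$, for $\emptyset\ne B\subseteq X$, are together linearly independent modulo $\cD_+^2$, where $\cD_+$ is the ideal of elements of positive degree. Polynomials with no constant term and with independent linear parts are algebraically independent. This proves the claim.

For disjoint $I,J$, use \eqref{eq:decomposition} to define $\nabla_{I,J}:F[I\sqcup J]\to F[I]\otimes F[J]$. It sends $\prod_{B\in\lambda}v_B$, with $v_B\in V[B]$, to
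\[
\prod_{B\subseteq I}v_B\otimes\prod_{B\subseteq J}v_B
\]
if every part of $\lambda$ lies in $I$ or in $J$, and to $0$ otherwise. Define $x\diamond y$ by requiring $f(x\diamond y)=(\nabla_{I,J}f)(x,y)$ for all $f\in F[I\sqcup J]$. This commutes with relabelings and has unit $1$. For $S\sqcup T=I\sqcup J$, $f\in F[S]$ and $g\in F[T]$, the definition gives
\[
\nabla_{I,J}(fg)=\nabla_{S\cap I,S\cap J}(f)\;\nabla_{T\cap I,T\cap J}(g).
\]
This identity is the transpose of \eqref{eq:signed}.
\end{proof}

The proof uses the grading. We do not know whether ``strictly free'' can be weakened to ``free'' in part (b).

\begin{smpl}[Colors are needed]\label{ex:twoblocks}
Let $h[X]$ be the set of partitions of $X$ into at most two parts. Then $\cA(h)$ is the algebra of symmetric polynomials in the two part sizes, filtered by degree, so it is strictly free. The spaces $V[B]$ with $|B|=1$ or $2$ have dimension one. For $|X|=4$, the left side of \eqref{eq:decomposition} therefore has dimension at least $1+6+3=10$, while $\dim F[X]=8$. So the algebra with four colors is not strictly free, and $h$ has no signed product.
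\end{smpl}

\subsection{Two-graphs}\label{sec:twographs}

To \emph{switch} a graph at a set $S$ of vertices is to exchange edges and non-edges between $S$ and its complement. Switching classes, also called \emph{two-graphs}, form a connected presheaf $\mathtt{TGr}$ under induced subgraphs. Cameron's question is whether $\cD_\QQ(\mathtt{TGr})$ is a polynomial algebra.

Theorem~\ref{thm:free} does not apply, because $\mathtt{TGr}$ has no unital product compatible with relabelings and restrictions. To see this, note that the parity of the number of edges in a triple of vertices is invariant under switching, and that the four triples in a set of size four have parities summing to zero. Consider $x\ast y$ with $|x|=3$ and $|y|=1$. There is only one two-graph on each set of size at most two, so the three triples containing the vertex of $y$ have parities independent of $x$. The parity of $x$ would then be determined, which is absurd.

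There is, however, a signed product over $\ZZ[\frac12]$. Choose graphs representing $x$ and $y$, and average over all ways of adding edges between them. Switching a representative only permutes these choices. Equation \eqref{eq:signed} holds because the edges added inside $S$ and inside $T$ are independent. So Theorem~\ref{thm:criterion} answers Cameron's question.

We can also name generators. A graph is \emph{even} if all its degrees are even. Two-graphs and even graphs are equinumerous \cite{ms}, and we use the linear duality behind this fact, see \cite{cameron77}. We identify a graph on a given vertex set with its set of edges. For an even graph $E$ on a set $I$ and a graph $G$ on $X$, put
\[
f_E(G)=\sum_{\phi:I\hookrightarrow X}(-1)^{|\phi(E)\cap G|}.
\]

\begin{thm}
The functions $f_E$, with $E$ running over the isomorphism classes of connected even graphs (including the single vertex), freely generate $\cA(\mathtt{TGr})$. Their leading forms freely generate $\cD_\QQ(\mathtt{TGr})$.
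\end{thm}

\begin{proof}
The set $\mathtt{TGr}[I]$ is the quotient of the $\FF_2$-space of graphs on $I$ by the span of the stars $\{\{i,j\}:j\ne i\}$, for $i\in I$. Its characters are therefore the functions $\chi_E(G)=(-1)^{|E\cap G|}$ with $E$ even. They form a basis of the rational functions on the set $\mathtt{TGr}[I]$, and relabelings permute this basis.

If $E$ has $n$ vertices, grouping the injections $\phi$ by their images gives $f_E=\sum_{|a|=n}f_E(a)\pat_a$. The leading form of $f_E$ is a positive multiple of the sum of the orbit of $\chi_E$. So these leading forms, for all classes of even graphs, are a basis of $\cD_\QQ(\mathtt{TGr})$. By \eqref{eq:age}, the product of the leading forms of $f_E$ and $f_{E'}$ is that of $f_{E\sqcup E'}$. Every even graph is uniquely a disjoint union of connected even graphs. This proves the second statement, and the first follows by induction along the filtration.
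\end{proof}

\end{document}
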